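\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\def\nin{\noindent}
\def\ms{\medskip}
\def\C{{\mathbf C}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\D{\Delta}
\def\G{\Gamma}
\def\dt{\partial_t}
\def\Hb{{\mathbf H}}
\def\Fc{{\mathcal F}}
\def\Lc{{\mathcal L}}
\def\M{{\mathcal M}}
\def\Oc{{\mathcal O}}
\def\V{{\mathcal V}}
\def\Yh{\widehat{Y}}
\def\Ker{\mathop{\rm Ker}}
\def\Gr{{\rm Gr}}
\def\inv{{\rm inv}}
\def\van{{\rm van}}
\def\GGK{{\rm GGK}}
\def\Sch{{\rm Sch}}

\begin{document}
\title{N\'eron models over curves via residues and Hodge norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Saito and Schnell on the
N\'eron model of a family of intermediate Jacobians over a punctured
disk.
They state that its identity component is reached from the Zucker
extension by blow-ups along smooth centers, each followed by the
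removal of the old central fiber, that all the stages are complex Lie
groups over the disk, and that they are Hausdorff from the first
blow-up on.
We read off the blow-ups from the residue of the connection.
The topological assertions, which rested on two earlier papers of
Saito, are deduced directly from Schmid's bound for the Hodge norm of
a flat section.
The monodromy need not be unipotent.
\end{abstract}

\maketitle

\section*{Introduction}

\nin
Throughout, $\D$ is a disk with coordinate $t$, and $\Hb$ is a
polarized variation of Hodge structure of weight $-1$ on $\D^*$ whose
local system $\Hb_{\Z}$ is torsion-free.
Write $\Lc^{\ge\beta}$ and $\Lc^{>\beta}$ for the Deligne extensions
whose residues have eigenvalues in $[\beta,\beta+1)$ and
$(\beta,\beta+1]$, and $\G$ for the \'etal\'e space of $j_*\Hb_{\Z}$,
where $j:\D^*\hookrightarrow\D$.
The Zucker extension $J^Z_{\D}(\Hb)$ of [Zu] is the quotient by $\G$
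of the vector bundle with sheaf of sections
$\Lc^{\ge0}/F^0\Lc^{\ge0}$.
It may fail to be Hausdorff, and accordingly we do not require complex
manifolds to be Hausdorff.
Schnell's model $J^{\Sch}_{\D}(\Hb)^0$ of [Sch1] is obtained by using
instead the dual of the sheaf
$$F_0\M=\sum_{i\ge0}\dt^i\,F^i\Lc^{>-1}.$$
Here $(\M,F)$ underlies the Hodge module extending $\Hb$.
The displayed formula is the definition of its Hodge filtration
([Sa1], 3.2), and nothing else about Hodge modules will be needed.

Let $H$ be the limit mixed Hodge structure, $T$ the monodromy, and
$H_1\subset H$ the part on which $T$ is unipotent.
Put
$$H^{\inv}=\Ker(T-1),\quad H^{\van}=H/H^{\inv},\quad
d_k=\dim F^kH^{\van},$$
and let $a$ be the least integer $\ge0$ with $d_{a+1}=0$.
Our purpose is to give a simpler proof of the following three theorems
of Saito and Schnell [SS].

\ms\nin
{\bf Theorem~1.} {\it
There is a chain of morphisms of complex Lie groups over $\D$
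$$J^{\Sch}_{\D}(\Hb)^0=Y_a\to\cdots\to Y_1\to Y_0=J^Z_{\D}(\Hb),$$
in which $Y_k=\V_k/\G$ for a vector bundle $\V_k$.
For $1\le k\le a$, the central fiber of $Y_{k-1}$ contains a closed
submanifold $Z_k$, of codimension $d_k+1$ in $Y_{k-1}$, such that
$Y_k\to Y_{k-1}$ is the blow-up along $Z_k$ with the strict transform
of the central fiber removed.}

\ms
We set $Y_k=Y_a$ for $k>a$.
When $T$ is unipotent, the identity component $J^{\GGK}_{\D}(\Hb)^0$
of the model of Green, Griffiths and Kerr [GGK] is the subset of $Y_0$
obtained by cutting the central fiber down to the image of $H^{\inv}$.

\ms\nin
{\bf Theorem~2.} {\it
All the maps $Y_k\to Y_0$ with $k\ge1$ have the same image $I$.
The central fiber of $I$ and the space $H^{\inv}$ have the same image
in the unipotent quotient $H_1/(F^0H_1+H^{\inv}_{\Z})$ of the central
fiber of $Y_0$.
Thus $I=J^{\GGK}_{\D}(\Hb)^0$ if $T$ is unipotent.}

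\ms
Gluing translates of $Y_k$ indexed by $H^1(\D^*,\Hb_{\Z})_{\rm tor}$
gives a space $\Yh_k$, see (2.8).
By definition, $\Yh_0$ is the Clemens extension ([Cl], [Sa2]) and
$\Yh_a$ is the full model $J^{\Sch}_{\D}(\Hb)$.
For families of Abelian varieties the two agree, since then $a=0$.

\ms\nin
{\bf Theorem~3.} {\it
The spaces $Y_k$ and $\Yh_k$ are complex Lie groups over $\D$ for
$k\ge0$, and they are Hausdorff for $k\ge1$.
In particular $J^{\Sch}_{\D}(\Hb)$ is a Hausdorff complex Lie group
over $\D$, whatever the value of $a$.}

\ms
In [SS], Theorems~1 and 2 come from computing $F_0\Gr_V^{\alpha}\M$
for the Kashiwara--Malgrange filtration $V$ and dualizing.
We filter $F_0\M$ by the number of derivatives instead.
Both theorems then follow from one observation on the residue,
Lemma~2.3, which is an ungraded form of that computation.

The main difficulty is to control the accumulation of $\G$ on the
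central fiber.
It is present already in the assertion that $Y_0$ is a manifold.
For this [SS] refers to [Sa2] and [Sa3].
The estimate in [Sa3] is proved by comparing two splittings of the
weight filtration, through four successive reductions ending in a
lemma on polynomials.
A different estimate in [Sch1], based on consequences of the
${\rm SL}_2$-orbit theorem, treats $Y_a$ and works over a base of any
dimension.
For an approach to the model of [GGK] through log Hodge theory, see
[Ha].
Here these estimates are replaced by Proposition~2.4, which serves
for all $k\ge0$ and all monodromies at once.
Its proof uses no splitting, no primitive decomposition and no
induction.
The one input not used in [Sa3] is Schmid's classical upper bound for
the Hodge norm of a fixed flat section.

The plan of that proof, to bound the weight of an integral class $h$
by its Hodge norm and then to examine the leading term of $Nh$, is
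borrowed from the study of Hodge loci by Cattani, Deligne and Kaplan
[CDK]; see also [Sch2].
Convergence in the Zucker extension does not obviously bound the Hodge
norm, however.
What we add is the remark that the error term can be taken in the same
step of the weight filtration as $h$, so that its Hodge norm is
negligible compared with that of $h$.
The integration by parts in Proposition~2.2, the coordinates on the
blow-up, and the use of torsion sections in (2.8) are as in [SS].
They are included to make the proof complete.

Section~1 states the results of Schmid that we use and draws some
immediate consequences.
Section~2 contains the proofs.
Section~3 relates our spaces to those of [SS] and [GGK].

\section{Preliminaries}

\nin
{\bf 1.1.~Limit mixed Hodge structure.}
Write $t=e^{2\pi iz}$, $t^{\alpha}=e^{2\pi i\alpha z}$ and
$y={\rm Im}\,z$.
We shrink $\D$ freely, and all estimates refer to the strip
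$$\Sigma=\{z\mid 0\le{\rm Re}\,z\le1,\ y>y_0\}$$
covering $\D^*$.
Let $H_{\Z}\subset H_{\Q}\subset H_{\R}\subset H$ be the groups of
multivalued flat sections.
A single-valued section over $\D^*$ is an $H$-valued function with
$s(z+1)=T^{-1}s(z)$.
Let $\Phi(z)$ and $\|\cdot\|_z$ be the Hodge filtration and the Hodge
norm on $H$ at $z$, and fix a norm $|\cdot|$ on $H$.
We scale the polarization $\langle\,,\rangle$ to be integral on
$H_{\Z}$.

By the monodromy theorem the Jordan decomposition of $T$ is
$T=T_se^N$ with $T_s^m=1$ and $N$ rational.
Let $W$ be the monodromy filtration of $N$ centered at $-1$.
We quote three results from [Sd], applied on the covering with
coordinate $t^{1/m}$.

\ms
(a) {\it The filtration $e^{zN}\Phi(z)$ is a holomorphic function of
$t^{1/m}$ which extends over the origin} (Theorem~4.9).
Its value there is denoted by $F$.

(b) {\it $(H,W,F)$ is a mixed Hodge structure, and $N$ is an
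endomorphism of type $(-1,-1)$} (Theorem~6.16).

(c) {\it For each fixed $v\in W_k$ we have $\|v\|_z=O(y^{(k+1)/2})$ on
$\Sigma$} (Theorem~6.6; a direct proof is in [SaS]).

\ms\nin
Since $\Phi(z+1)=T^{-1}\Phi(z)$, the filtration $F$ is stable by
$T_s$.
The definition of $W$, the first bilinear relation, and the strictness
of morphisms of mixed Hodge structures give
$$\begin{gathered}
\Ker N\subset W_{-1},\qquad W_{k-1}^{\perp}=W_{-k-2},\\
(F^p)^{\perp}=F^{-p},\qquad NH\cap F^{-1}=NF^0.
\end{gathered}\leqno(1.1.1)$$
A nonzero real vector in $F^p$ of a pure Hodge structure has weight at
least $2p$.
So for a mixed Hodge structure $K$,
$$K_{\R}\to K_{\C}/F^pK_{\C}\ \hbox{ is injective if $K$ has weights
$<2p$.}\leqno(1.1.2)$$
In that case a sequence in a lattice of $K_{\R}$ which converges
modulo $F^p$ is eventually constant.

\ms\nin
{\bf 1.2.~Deligne extensions.}
By (a) there is a holomorphic function $A$ of $t^{1/m}$ with values in
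${\rm End}(H)$, equal to $1$ at the origin, such that
$AF^p\subset e^{zN}\Phi^p(z)$ for all $p$.
The substitution $A(z)\mapsto T_sA(z+1)T_s^{-1}$ has finite order and
preserves these conditions.
After averaging we may assume that it fixes $A$.
Put $P=e^{-zN}A$.
Then
$$\Phi(z)=PF,\qquad A^{\pm1}=1+O(e^{-2\pi y/m}).\leqno(1.2.1)$$

Choose a basis $u_l$ of $H$ adapted to $F$, with
$T_su_l=e^{-2\pi i\alpha_l}u_l$.
By definition the sections $t^{\alpha_l}e^{-zN}u_l$ form a frame of
$\Lc^{\ge\beta}$ or $\Lc^{>\beta}$ when the $\alpha_l$ are taken in
the corresponding interval.
The section $t^{\alpha_l}Pu_l$ is also single-valued, and differs from
$t^{\alpha_l}e^{-zN}u_l$ by a section of $\Lc^{>\alpha_l}$.
Hence the $t^{\alpha_l}Pu_l$ form a second frame, adapted to the Hodge
filtration.
In particular the sections of a Deligne extension lying in $F^p$ over
$\D^*$ form a subbundle, denoted by $F^p\Lc^{\ge\beta}$ or
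$F^p\Lc^{>\beta}$.

Let $R$ be the residue, that is, the action of $t\dt$, on the fiber
$$L=\Lc^{>-1}/t\Lc^{>-1}.$$
By the first frame, its eigenvalues lie in $(-1,0]$, its generalized
kernel is $\Lc^{\ge0}/\Lc^{>0}=H_1$, and $R=-N/2\pi i$ on $H_1$.
Using also the second frame, we get
$$\Ker R=H^{\inv},\quad F^pL\cap H_1=F^pH_1,\quad
\dim F^pL=\dim F^pH.\leqno(1.2.2)$$

Since $\langle t^{\alpha}e^{-zN}u,t^{\beta}e^{-zN}v\rangle=
t^{\alpha+\beta}\langle u,v\rangle$, the sheaves $\Lc^{\ge0}$ and
$\Lc^{>-1}$ are dual to each other.
As $F^0$ is its own orthogonal,
$$\Lc^{\ge0}/F^0\Lc^{\ge0}=(F^0\Lc^{>-1})^{\vee}.\leqno(1.2.3)$$
The fiber of this sheaf at $0$ is $(F^0L)^{\vee}$.
By the same formula, its projection to the unipotent part, which is
reduction modulo $\Lc^{>0}$, is the restriction of linear forms
$$\rho:(F^0L)^{\vee}\to(F^0H_1)^{\vee}=H_1/F^0H_1.\leqno(1.2.4)$$

\ms\nin
{\bf 1.3.~Hodge norms.}
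Below, $C,c,M$ are positive constants depending only on the data
fixed above.
Applying (c) to a basis gives $\|v\|_z\le C|v|y^{(k+1)/2}$ for all
$v\in W_k$.
Since $N^jW_k\subset W_{k-2j}$ and $A-1$ is exponentially small, it
follows that
$$\|Pw\|_z\le C|w|\,y^{(k+1)/2}\quad\hbox{for }w\in W_k.
\leqno(1.3.1)$$
Lower bounds come from $|\langle v,e\rangle|\le\|v\|_z\|e\|_z$.
Letting $e$ run through a basis of $H$, we get
$$|v|\le Cy^M\|v\|_z\quad\hbox{for }v\in H.\leqno(1.3.2)$$
If $h\in H_{\Z}$ is not in $W_{k-1}$, then
$|\langle h,e\rangle|\ge1$ for some member $e$ of a fixed basis of
$W_{-k-2}\cap H_{\Z}$.
So (c) gives
$$\|h\|_z\ge c\,y^{(k+1)/2}\quad\hbox{for }
h\in H_{\Z}\setminus W_{k-1}.\leqno(1.3.3)$$
Finally, in weight $-1$ the space $H$ is the orthogonal sum of
$\Phi^0(z)=PF^0$ and its conjugate.
A real vector $h$ is therefore at distance $\|h\|_z/\sqrt2$ from
$PF^0$, and so
$$\|h\|_z\le\sqrt2\,\|Pw\|_z\quad\hbox{if }h\in H_{\R}\hbox{ and }
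P^{-1}h\equiv w\bmod F^0.\leqno(1.3.4)$$

\section{Proof of the main theorems}

\nin
{\bf 2.1.~Construction.}
For $k\ge0$ put
$$\Fc_k=\sum_{i=0}^k\dt^i\,F^i\Lc^{>-1}\ \subset\ t^{-k}\Lc^{>-1}.$$
For $k\ge1$, $f\in\Oc_{\D}$ and $v\in F^k\Lc^{>-1}$, the Leibniz rule
gives
$$f\dt^kv=\sum_{i=0}^k(-1)^i\binom ki\dt^{k-i}(f^{(i)}v)
\equiv\dt^k(fv)\mod\Fc_{k-1}.\leqno(2.1.1)$$
By induction $\Fc_k$ is a finitely generated $\Oc_{\D}$-submodule of
$t^{-k}\Lc^{>-1}$, and hence is locally free.
By Griffiths transversality it equals $F^0$ over $\D^*$.
Let $\V_k$ be the vector bundle with sheaf of sections $\Fc_k^{\vee}$,
and $\V_{k,0}$ its central fiber.
The inclusions $\Fc_{k-1}\subset\Fc_k$ induce maps $\V_k\to\V_{k-1}$
which are isomorphisms over $\D^*$.

The next proposition, applied to invariant flat sections, shows that
the natural map $\G\to\V_0$ lifts to every $\V_k$.
These maps are injective by (1.1.2), since $H^{\inv}\subset W_{-1}$.
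We regard $\G$ as a subset of $\V_k$, and define $Y_k=\V_k/\G$ with
the quotient topology.
By (1.2.3), $Y_0=J^Z_{\D}(\Hb)$.

\ms\nin
{\bf Proposition~2.2.} {\it
A section $s$ of $\Lc^{\ge0}$ such that $\dt s\in F^{-1}$ over $\D^*$
defines a holomorphic section of every $\V_k$.}

\ms\nin
{\it Proof.}
Let $v\in F^i\Lc^{>-1}$.
For $j<i$ the section $\dt^jv$ lies in $F^1$ over $\D^*$, so it is
orthogonal to $\dt s$.
Hence $\langle s,\dt^iv\rangle=\dt^i\langle s,v\rangle$, and this is
holomorphic at $0$.
\qed

\ms\nin
{\bf Lemma~2.3.} {\it
For $k\ge1$, the quotient $\Fc_k/\Fc_{k-1}$ is killed by $t$ and has
dimension $d_k$.
Moreover $\Fc_k\cap t^{-j}\Lc^{>-1}=\Fc_j$ for $0\le j\le k$.}

\ms\nin
{\it Proof.}
Let $v$ be a germ of $F^k\Lc^{>-1}$ at $0$, with class
$\bar v\in F^kL$.
We claim that
$$R\bar v=0\ \Longrightarrow\ \dt^kv\in\Fc_{k-1}\ \Longrightarrow\
\dt^kv\in t^{1-k}\Lc^{>-1}\ \Longrightarrow\ R\bar v=0.$$
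If $R\bar v=0$, then $\dt v$ lies in $\Lc^{>-1}$, hence in
$F^{k-1}\Lc^{>-1}$.
This gives the first implication, and the second is trivial.
For the third, the class of $t^k\dt^kv$ in $L$ is
$(R-k+1)\cdots(R-1)R\bar v$, and $R-i$ is invertible for $i\ge1$.

The three conditions are thus equivalent.
By (2.1.1), $\dt^k$ induces an $\Oc_{\D}$-linear isomorphism
$$F^kL/(F^kL\cap\Ker R)\cong\Fc_k/\Fc_{k-1}.$$
By (1.2.2) the dimension is $\dim F^kH-\dim F^kH^{\inv}=d_k$.
The equivalence also gives $\Fc_k\cap t^{1-k}\Lc^{>-1}=\Fc_{k-1}$, and
repeating this proves the last assertion.
\qed

\ms
For $h\in H$ and $z\in\Sigma$, let $h(z)$ be the point of $\V_0$ over
$e^{2\pi iz}$ defined by $h$.

\ms\nin
{\bf Proposition~2.4.} {\it
Let $h_n\in H_{\Z}$ and $z_n\in\Sigma$.
Suppose that $h_n(z_n)$ converges in $\V_0$ to a point $p\in\V_{0,0}$
such that $\rho(p)$ is the class of some $u\in H^{\inv}$.
Then for large $n$ the vector $h_n$ is independent of $n$ and
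invariant by $T$.}

\ms\nin
{\it Proof.}
We drop the index $n$.
Note that $y\to\infty$ and $u\in\Ker N\subset W_{-1}$.

\ms\nin
{\it Step 1: We have}
$$e^{zN}h\to u\quad\hbox{in }H/F^0.\leqno(2.4.1)$$
Write $P^{-1}h=\sum c_lu_l$.
In the second frame of (1.2), the coordinates of $h(z)$ are the
$t^{-\alpha_l}c_l$ with $u_l\notin F^0$, where $\alpha_l\in[0,1)$.
They converge, so these $c_l$ tend to $0$ when $\alpha_l>0$, and
$P^{-1}h\to u$ in $H/F^0$.
We may thus apply (1.3.4) with $w$ bounded.
By (1.3.1) and (1.3.2), $|h|$ is then bounded by a power of $y$.
Therefore
$$\delta:=P^{-1}h-e^{zN}h=(A^{-1}-1)e^{zN}h$$
is exponentially small in $y$, and (2.4.1) follows.

\ms\nin
{\it Step 2: $h\in W_{-1}$ for large $n$.}
Otherwise there is $k\ge0$ with $h\in W_k\setminus W_{k-1}$ along a
subsequence.
Then $e^{zN}h-u$ lies in $W_k$, and it tends to $0$ in the subspace
$W_k/F^0W_k$ of $H/F^0$.
So it is congruent modulo $F^0$ to a vector $\varepsilon\in W_k$ with
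$\varepsilon\to0$.
Now $P^{-1}h\equiv u+\varepsilon+\delta$ modulo $F^0$, and (1.3.3),
(1.3.4), (1.3.1) give
$$c\,y^{(k+1)/2}\le\|h\|_z\le
\sqrt2\,\|P(u+\varepsilon+\delta)\|_z\le
O(1)+\sqrt2\,C|\varepsilon|\,y^{(k+1)/2}.$$
This is impossible, since $k+1>0$.

\ms\nin
{\it Step 3: $Nh=0$ for large $n$.}
Otherwise, by Step~2, there is $k\le-3$ with
$Nh\in W_k\setminus W_{k-1}$ along a subsequence.
Applying $N$ to (2.4.1) shows that $e^{zN}Nh\to0$ in
$W_k/F^{-1}W_k\subset H/F^{-1}$.
As $e^{zN}$ is the identity on $\Gr^W_k$, the classes of $Nh$ in
$\Gr^W_k$ tend to $0$ modulo $F^{-1}$.
They are nonzero elements of a fixed lattice, and this contradicts
(1.1.2) because $k<-2$.

\ms\nin
{\it Step 4.}
Now (2.4.1) says that $h\to u$ in $W_{-1}/F^0W_{-1}$.
By (1.1.2), $h$ is eventually constant, and then $h-u\in F^0$.
The real vector $(T-1)h=(T_s-1)(h-u)$ lies in $F^0W_{-1}$, so it is
zero by (1.1.2).
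\qed

\ms\nin
{\bf Corollary~2.5.} {\it
Let $\gamma_n\in\G$ converge to $p$ in $\V_k$.
If $p$ lies over $0$, assume that its image in $H_1/F^0H_1$ comes from
$H^{\inv}$.
Then $p\in\G$, and infinitely many $\gamma_n$ lie on the local section
of $\G$ through $p$.}

\ms\nin
{\it Proof.}
If $p$ lies over $\D^*$ this is clear, since there $\V_k$ is
isomorphic to the real vector bundle of $\Hb_{\R}$.
It is also clear if infinitely many $\gamma_n$ lie over $0$, since
$H^{\inv}_{\R}\to\V_{k,0}$ is injective.
In the remaining case $\gamma_n=h_n(z_n)$ for large $n$, and by
Proposition~2.4 these points eventually lie on one section of $\G$
over $\D$.
By continuity it passes through $p$.
\qed

\ms\nin
{\bf 2.6.~Proof of Theorem~1.}
Apply Corollary~2.5 to the points $p$ of the zero section.
It shows that the zero section has a neighborhood in $\V_k$ containing
no other point of $\G$.
By continuity of subtraction, $\V_k\to Y_k$ is locally injective.
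It is also open, because translations by local sections of $\G$ are
biholomorphic.
Its local inverses are therefore charts, and the transition maps are
locally such translations.
Hence $Y_k$ is a complex manifold and a complex Lie group over $\D$,
and the maps $Y_k\to Y_{k-1}$ are morphisms of such groups.
By Lemma~2.3, $\Fc_k=F_0\M$ for $k\ge a$, so
$Y_k=J^{\Sch}_{\D}(\Hb)^0$ for these $k$.

Let $1\le k\le a$ and $d=d_k$.
By Lemma~2.3, $\Fc_{k-1}/t\Fc_k$ is a subspace of codimension $d$ in
$\Fc_k/t\Fc_k$.
So $\Fc_k$ has a basis $x_1,\dots,x_r$ near $0$ such that
$tx_1,\dots,tx_d,x_{d+1},\dots,x_r$ is a basis of $\Fc_{k-1}$.
These bases are fiber coordinates, in which $\V_k\to\V_{k-1}$ is
$$(t,x_1,\dots,x_r)\mapsto(t,tx_1,\dots,tx_d,x_{d+1},\dots,x_r).$$
Let $B$ be the image of $\V_{k,0}$, a linear subspace of $\V_{k-1,0}$
of codimension $d+1$ in $\V_{k-1}$.
The map above is the chart of the blow-up along $B$ on which $t$
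defines the exceptional divisor, and this chart is the complement of
the strict transform of $\{t=0\}$.

Since $B$ contains the central fiber $\G_0$ of $\G$, the quotient
$Z_k=B/\G_0$ is a closed submanifold of $Y_{k-1}$ with preimage $B$.
The map $\V_k\to\V_{k-1}$ commutes with the action of $\G$, which is
free on both sides.
So if an open set $U\subset\V_{k-1}$ embeds in $Y_{k-1}$, its
preimages in $\V_k$ and in $Y_k$ are isomorphic.
Thus $Y_k\to Y_{k-1}$ has the required form over each such $U$.
These identifications agree on overlaps, being the identity over
$\D^*$.
\qed

\ms\nin
{\bf 2.7.~Proof of Theorem~2.}
Let $k\ge1$.
The image $X$ of $\V_{k,0}$ in $\V_{0,0}=(F^0L)^{\vee}$ is the
annihilator of the kernel of $F^0L=\Fc_0/t\Fc_0\to\Fc_k/t\Fc_k$.
Lemma~2.3 gives $\Lc^{>-1}\cap t\Fc_k=t\Fc_1\subset\Fc_0$, and hence
$$\Fc_0\cap t\Fc_k=t\Fc_1=t\Fc_0+t\dt F^1\Lc^{>-1}.$$
So the kernel is $R(F^1L)$, and $X$ does not depend on $k$.
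This proves the first assertion.

By (1.2.4), $\rho(X)$ is the annihilator of $R(F^1L)\cap H_1$.
As $R$ is invertible on $L/H_1$, this intersection is
$R(F^1L\cap H_1)=NF^1H_1$.
By (1.1.1), a vector $w\in H_1$ is orthogonal to $NF^1H_1$ if and only
if $Nw\in F^{-1}$, that is, if and only if $w\in F^0H_1+H^{\inv}$.
Therefore
$$\rho(X)=(H^{\inv}+F^0H_1)/F^0H_1.\leqno(2.7.1)$$
Dividing by $\G_0=H^{\inv}_{\Z}$ gives the second assertion.
If $T$ is unipotent, then $\rho$ is the identity, and the third
follows.
\qed

\ms\nin
{\bf 2.8.~Proof of Theorem~3.}
We first recall the definition of $\Yh_k$.
For each element $g$ of
$$G=H^1(\D^*,\Hb_{\Z})_{\rm tor}=
\bigl(H_{\Z}\cap(T-1)H_{\Q}\bigr)/(T-1)H_{\Z},$$
choose $q_g\in H_{\Q}$ such that $(T-1)q_g$ represents $g$, with
$q_0=0$.
It defines a torsion section $\nu_g$ of $Y_k$ over $\D^*$, which is an
admissible normal function of class $g$.
The space $\Yh_k$ is the union of copies $\nu_g+Y_k$ of $Y_k$, where
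over $\D^*$ a point $x$ of the $g$-th copy is identified with the
point $\nu_g+x$ of $Y_k$.

In [SS] any admissible normal function of class $g$ is allowed as
$\nu_g$.
This gives the same space, because an admissible normal function of
class $0$ extends to a section of $Y_k$.
Indeed, in the corresponding extension of $\Z$ by $\Hb$, the section
$1$ has a flat integral lift.
It also has a lift to $F^0$ of the Deligne extension with residues in
$[0,1)$: one exists on a cyclic covering by the definition of
admissibility, and it descends by averaging.
The difference of the two lifts represents the normal function, and
Proposition~2.2 applies to it by transversality.

Since $q_g+q_{g'}-q_{g+g'}\in H_{\Z}+H^{\inv}_{\Q}$, the section
$\nu_g+\nu_{g'}-\nu_{g+g'}$ extends to a section of $Y_k$ by
Proposition~2.2.
So the group operations extend holomorphically from $Y_k$, treated in
(2.6), to $\Yh_k$.

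Now let $k\ge1$.
The diagonal of $\Yh_k$ is the preimage of the zero section under
subtraction, which is defined on the closed subset
$\Yh_k\times_{\D}\Yh_k$ of $\Yh_k\times\Yh_k$.
It therefore suffices to show that the zero section meets each open
set $\nu_g+Y_k$ in a closed subset.
The preimage of this subset in $\V_k$ is $\G$ if $g=0$, and is
$$\G^g=\{(h-q_g)(z)\mid h\in H_{\Z},\ z\in\Sigma\}$$
if $g\ne0$.
By (2.7.1), the hypothesis on the limit point in Proposition~2.4 and
Corollary~2.5 holds for every point of $\V_{k,0}$.
Hence $\G$ is closed.
The set $\G^g$ is closed over $\D^*$.
Suppose that points $(h_n-q_g)(z_n)$ converge to a point of
$\V_{k,0}$.
Multiplying by a denominator of $q_g$ and applying Proposition~2.4, we
find that $h_n-q_g$ is invariant for large $n$.
Then $(T-1)q_g\in(T-1)H_{\Z}$, so $g=0$.
Thus $\G^g$ is closed for $g\ne0$, and $\Yh_k$ and its open subset
$Y_k$ are Hausdorff.
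\qed

\section{Remarks about the earlier constructions}

\nin
{\bf Remark~3.1.}
Our intermediate spaces $Y_k$ are those of [SS].
There the sheaf of sections of $\V_k$ is
$(F_0\M)^{\vee}+t^k\Fc_0^{\vee}$, whose dual is
$F_0\M\cap t^{-k}\Fc_0$.
This equals $\Fc_k$, since Lemma~2.3 gives both
$t^k\Fc_k\subset\Fc_0$ and $F_0\M\cap t^{-k}\Lc^{>-1}=\Fc_k$.

\ms\nin
{\bf Remark~3.2.}
Proposition~2.4 assumes convergence only in $\V_0$.
It therefore also shows that distinct points of $I$ have disjoint
neighborhoods in the Zucker extension itself.
Indeed, if the images of $p_1,p_2\in X$ cannot be separated in $Y_0$,
then $p_1-p_2$ is a limit of points of $\G$, and it belongs to $\G$ by
Corollary~2.5 and (2.7.1).
For unipotent $T$ this recovers, over a curve, the Hausdorff property
of $J^{\GGK}_{\D}(\Hb)^0$ proved in [Sa3].
The hypothesis on $\rho(p)$ cannot be dropped, as the non-Hausdorff
example in [Sa3], 1.10 shows.

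\end{document}
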